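\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Non-convex Covariogram Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The Covariogram Problem without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The covariogram of a compact set $C\subseteq\E^d$ records the volumes of the intersections of $C$ with its translates. It determines convex bodies in dimensions two and three, but not general non-convex sets. We find all its ambiguities for planar sets whose boundary is piecewise analytic and not everywhere straight. Two such sets $C,D$ have equal covariograms if and only if, after possibly reflecting $D$, one has $\mu*\one_C=\mu^**\one_D$ for a finitely supported measure $\mu\ne0$ and its reflection $\mu^*$. Hence a set is determined within this class unless each curved arc of its boundary occurs there at least three times. In particular, every analytic Jordan domain is determined. The classification extends to complex piecewise constant functions and to the cross covariogram. In every dimension, we also prove that a non-convex smooth body is determined among smooth bodies under an explicit generic condition.

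\medskip\noindent\emph{2020 Mathematics Subject Classification.} Primary 42B10; Secondary 52A22, 52A30, 60D05, 78A45.

\medskip\noindent\emph{Key words and phrases.} Covariogram, cross covariogram, homometric sets, non-convex sets, phase retrieval, stationary phase.
\end{abstract}

\section{Introduction}

The \emph{covariogram} of a compact set $C$ in the Euclidean space $\E^d$, $d\ge2$, is
\[
g_C(x):=V_d\bigl(C\cap(C+x)\bigr),\qquad x\in\E^d,
\]
with $V_d$ denoting volume. Put $f^*(x):=\overline{f(-x)}$, and use the same notation for measures. Then $g_C=\one_C*\one_C^*$ and $\widehat{g_C}=|\widehat{\one_C}|^2$, so $g_C$ is what diffraction reveals about a homogeneous object of shape $C$. Sets with equal covariograms are called \emph{homometric}. We say that $C$ is \emph{determined} within a class of sets if every member of the class homometric to $C$ is a translate of $C$ or of $-C$.

Matheron \cite{Mat} conjectured that planar convex bodies are determined within convex bodies, and Averkov and Bianchi \cite{AB} proved it. Liu, Lu, Sun, and Yang \cite{LLSY} have now settled the case $d=3$, while Bianchi \cite{B05} gave counterexamples for $d\ge4$. The applications behind the question are phase retrieval and the recovery of the window of a quasicrystal \cite{BG}. Neither offers a guarantee of convexity, and without it uniqueness fails even in the plane.

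\begin{problem*}
Which non-convex sets are determined by their covariogram, and how are homometric sets related to each other?
\end{problem*}

The standard ambiguity comes from a finite set $X$. If the translates of $T$ by the points of $X$ do not overlap, then $C=T+X$ and $D=T-X$ are homometric. They satisfy $\mu*\one_C=\mu^**\one_D$, where $\mu$ is the counting measure of $-X$. We prove that, for planar sets with piecewise analytic boundary other than polygons, relations of this form are the only source of ambiguity.

An \emph{analytic arc} is the image of $[0,1]$ under an injective map that is real analytic on a neighborhood of $[0,1]$ and has nowhere vanishing derivative. It is \emph{curved} if it is not a segment. A \emph{curvilinear polygon} is a nonempty compact subset of $\E^2$ that is the closure of its interior and whose boundary is a finite union of analytic arcs. It may have holes and several components. A \emph{step function} is a compactly supported function $\E^2\to\C$ that is locally constant outside a finite union of analytic arcs. It is \emph{polygonal} if these arcs can be taken to be segments. Let $\M$ be the convolution ring of finitely supported complex measures on $\E^2$.

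\begin{theorem}\label{main}
Let $f_1,f_2$ be step functions, with $f_1$ not polygonal. Then $|\widehat{f_1}|=|\widehat{f_2}|$ if and only if, after possibly replacing $f_2$ by $f_2^*$,
\[
\mu*f_1=\mu^**f_2\qquad\text{for some nonzero }\mu\in\M.
\]
If $f_1,f_2$ are characteristic functions of curvilinear polygons, then $\mu$ can be chosen with integer weights.
\end{theorem}

The \emph{multiplicity} of a curved arc $\gamma\subseteq\bd C$ is the number of vectors $v$, including $v=o$, for which $(\gamma+v)\cap\bd C$ is infinite.

\begin{theorem}\label{unique}
A curvilinear polygon whose boundary contains a curved arc of multiplicity at most two is determined within all curvilinear polygons. In particular, this holds for every compact set bounded by an analytic Jordan curve.
\end{theorem}

The bound two is sharp. Take the pair $T\pm X$ above, where $T$ is an analytic Jordan domain without a center of symmetry and $X$ consists of three distant non-collinear points. Every boundary arc has multiplicity three, and $T-X$ is not a translate of $\pm(T+X)$.

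For higher dimensions we have a sufficient condition for uniqueness. A \emph{smooth body} is a nonempty compact $d$-dimensional $C^\infty$ submanifold of $\E^d$ with boundary. A unit vector $u$ is \emph{regular} for such a body if $u$ and $-u$ are regular values of its Gauss map. Then there are finitely many boundary points $x_1,\dots,x_N$ with tangent hyperplane orthogonal to $u$. We call a regular $u$ \emph{free} if $N\ge3$ and the numbers $\langle x_j-x_1,u\rangle$, $2\le j\le N$, are linearly independent over $\Q$.

\begin{theorem}\label{higher}
Let $d\ge2$. A smooth body in $\E^d$ whose free directions form a set of positive measure is determined within all smooth bodies. Every non-convex smooth body acquires this property after an arbitrarily $C^\infty$-small perturbation.
\end{theorem}

The model for Theorem~\ref{main} is the theorem of Rosenblatt and Seymour \cite{RS}, which describes homometric finitely supported measures by factorization in a group ring. Rosenblatt \cite{Ro} treated finitely supported distributions. Polygonal step functions belong to that discrete theory, since differentiating along all edge directions leaves a finitely supported distribution. For arbitrary compactly supported functions, the ambiguities correspond to factorizations of an entire function \cite{GKR}, and it is seldom possible to decide which factorizations exist.

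Schmitt \cite{Sch} proved determination for a class of polygons that includes non-convex ones. Homometric non-convex polygons appear in Gardner, Gronchi, and Zong \cite{GGZ}, in \cite{BG}, and in Benassi, Bianchi, and D'Ercole \cite{BBD}. The last paper also shows that certain planar non-convex sets are never homometric to a convex body. Novikov and Xu \cite{NX} construct ambiguities by applying a finite difference operator and its adjoint to one function. Theorem~\ref{main} is a converse to such constructions. Xia and Xu \cite{XX} study unions of intervals on the line. We know of no earlier classification, or general uniqueness theorem, for non-convex sets with curved boundary. In our results both sets must belong to the stated class, so they do not contain the theorems of \cite{AB,LLSY}, which need no regularity.

Theorems~\ref{main} and~\ref{unique} will be derived from the following statement about convolutions.

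\begin{theorem}\label{conv}
Let $f_1,\dots,f_4$ be nonzero step functions, not all polygonal, with $f_1*f_2=f_3*f_4$. Then, after possibly interchanging $f_3$ and $f_4$, there are nonzero $\lambda,\nu\in\M$ such that
\[
\lambda*f_1=\nu*f_3,\qquad \nu*f_2=\lambda*f_4 .
\]
\end{theorem}

This also bears on the \emph{cross covariogram} $\one_{C}*\one_{-D}$, studied by Bianchi for convex polygons \cite{B09} and for planar convex bodies of class $C^8_+$ \cite{B16}.

\begin{corollary}\label{cross}
Let $C_1,\dots,C_4$ be curvilinear polygons with $\one_{C_1}*\one_{C_2}=\one_{C_3}*\one_{C_4}$. If $C_1$ and $C_2$ each have a curved boundary arc of multiplicity one, then $\{C_3,C_4\}=\{C_1+v,C_2-v\}$ for some $v$.
\end{corollary}

Sections~\ref{sec:exp} and~\ref{sec:quad} provide the tools for Theorem~\ref{conv}. Its proof is in Section~\ref{sec:factors}, which opens with an outline. Section~\ref{sec:higher}, on Theorem~\ref{higher}, can be read independently. We leave the following questions open.
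\begin{enumerate}
\item Does Theorem~\ref{main} hold for piecewise $C^\infty$ boundaries?
\item Are the sets in Theorem~\ref{unique} determined within all measurable sets?
\item Are bodies in $\E^3$ with connected analytic boundary determined within that class?
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

We write $\bd$ and $\conv$ for boundary and convex hull, $o$ for the origin, and $\delta_v$ for the unit mass at $v$. Step functions that agree almost everywhere are identified. Convolution with an element of $\M$ is written as a product. The convolution of two nonzero compactly supported measures is nonzero, because their Fourier transforms are analytic.

The group ring of a torsion-free abelian group over an integral domain is an integral domain. Over a field, its units are the monomials. Both facts follow by ordering the group and looking at extreme terms. In particular, $\M=\C[\E^2]$ is an integral domain whose units are the measures $c\delta_v$, $c\ne0$.

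A curved analytic arc has finitely many points of zero curvature. Two analytic arcs meet in finitely many points and subarcs, and each endpoint of such a subarc is an endpoint of one of the two arcs. A \emph{closed analytic curve} is a periodic analytic map $\R\to\E^2$ with nowhere vanishing derivative. It may cross itself.

For an oriented arc $e$, let $[e]$ be the measure $\varphi\mapsto\int_e\varphi\,dx_1$. By Green's formula, every step function has a finite \emph{representation}
\begin{equation}\label{repr}
\partial f/\partial x_2=\sum_e j_e\,[e],
\end{equation}
where $j_e$ is the jump of $f$ across $e$. We allow the arcs in a representation to cross. A representation is \emph{reduced} if all $j_e$ are nonzero, no arc is a vertical segment, and any two arcs have finite intersection. Any representation can be reduced by discarding vertical segments, cutting overlapping arcs at each other's endpoints, and collecting equal terms. A reduced representation is nonempty if $f\ne0$, and it contains a curved arc if $f$ is not polygonal. If $f=\one_C$ for a curvilinear polygon $C$, its arcs make up the non-vertical part of $\bd C$, and $j_e=\pm1$.

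\section{Sheets, corners, and the Fourier transform}\label{sec:exp}

An open interval $I\subseteq\R$ is \emph{admissible} for $f$ if $f$ has a representation in which no arc has slope in $I$ at an endpoint or at a point of zero curvature. Reduction preserves this property. A given $f$ excludes only finitely many slopes. We fix $I$. The step functions for which it is admissible form an $\M$-module $\mathcal S_I$.

A \emph{sheet} is the graph of an analytic function $\psi$ such that $\psi'$ is a diffeomorphism onto $I$. In a reduced representation of $f\in\mathcal S_I$, the points with slope in $I$ form finitely many sheets, the \emph{sheets of $f$}. We parametrize a sheet by its slope $p=\psi'(x)$ and put
\[
h(p):=px-\psi(x),\qquad \kappa(p):=\psi''(x),\qquad r:=h''=1/\kappa .
\]
The nowhere vanishing function $r$ is the \emph{type} of the sheet. Since the sheet consists of the points $(h',ph'-h)$, two sheets are translates of each other if and only if they have the same type. A type is \emph{closed} if its sheets are subarcs of closed analytic curves.

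We study the function
\[
\Phi_f(t,p):=it\int e^{it(px_1-x_2)}f(x)\,dx=\sum_e j_e\int_e e^{it(px_1-x_2)}\,dx_1
\]
for $p\in I$ and $t\to+\infty$. Let $\mathcal H$ be the additive group of real-valued analytic functions on $I$. Let $\A$ be the ring of finite sums $\sum_{h\in\mathcal H}a_he^{ith}$, where each $a_h$ is a formal power series in $t^{-1/2}$ whose coefficients are complex-valued analytic functions on $I$. It is a group ring over an integral domain, hence an integral domain. We grade $\A$ by giving $a_he^{ith}$ the \emph{degree} $h''\in\mathcal H$. We embed $\M$ in degree zero by $\delta_v\mapsto e^{it(pv_1-v_2)}$.

A function has at most one asymptotic expansion in $\A$, where expansions are understood for each fixed $p$. Indeed, finitely many distinct elements of $\mathcal H$ take distinct values at a dense set of points $p$, and a trigonometric polynomial in $t$ that tends to zero vanishes. We identify $\Phi_f$ with its expansion. Finally, put
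\[
L\kappa:=\kappa''-\frac{2\kappa'^2}{3\kappa}.
\]

\begin{lemma}\label{expansion}
There are $\M$-linear maps $P_r:\mathcal S_I\to\M$ and $V:\mathcal S_I\to\A$ such that
\[
\Phi_f=\sum_r P_r(f)E_r+V(f),
\]
the sum being finite, and the following statements hold.
\begin{enumerate}
\item[I.] For a fixed sheet of type $r$, with associated functions $h$ and $\kappa$,
\begin{equation}\label{Er}
E_r=\sqrt{\frac{2\pi r}{it}}\;e^{ith}\Bigl(1+\frac{i}{8t}L\kappa+\cdots\Bigr),
\end{equation}
where the bracket is a power series in $1/t$.
\item[II.] The measure $P_r(f)$ has one atom for each sheet of $f$ of type $r$, and the weight of that atom is $\pm j_e$.
\item[III.] The element $V(f)$ has degree zero and contains only integer powers of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the method of stationary phase \cite[Section~7.7]{Ho} to each arc of a reduced representation. The stationary points are the points of slope $p$. They are interior and non-degenerate. A sheet contributes $\pm j_e$ times
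\[
\sqrt{\frac{2\pi}{it\psi''}}\;e^{ith}\Bigl(1+\frac1{it}\Bigl(\frac{5\psi'''^2}{24\psi''^3}-\frac{\psi''''}{8\psi''^2}\Bigr)+\cdots\Bigr).
\]
Substituting $\psi'''=\kappa\kappa'$ and $\psi''''=\kappa\kappa'^2+\kappa^2\kappa''$ gives \eqref{Er}. Translating the sheet by $v$ multiplies its contribution by $\delta_v$. This proves Parts~I and~II.

It remains to compute the contributions of the endpoints. Let $v$ be an endpoint of an arc, and let $\gamma$ be the germ at $v$ of the analytic continuation of that arc. The slope of $\gamma$ at $v$ is not in $I$. Hence $\tau=p(x_1-v_1)-(x_2-v_2)$ is a coordinate on $\gamma$, and on $\gamma$ we have $x_1-v_1=X_\gamma(\tau,p)$ with $X_\gamma$ analytic and $X_\gamma(0,p)=0$. Let $m_\gamma$ be the sum of the coefficients $j_e$ of the arcs that have an endpoint at $v$ and lie on $\gamma$ near $v$, each oriented away from $v$. Repeated integration by parts gives the same series on both branches of $\gamma$. The total contribution of $v$ is
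\begin{equation}\label{corner}
\delta_v\sum_{k\ge1}\Bigl(\frac it\Bigr)^k\,\partial_\tau^k\Bigl(\sum_\gamma m_\gamma X_\gamma\Bigr)(0,p).
\end{equation}
The sum of these expressions over $v$ is $V(f)$, and Part~III follows. The terms $P_r(f)E_r$ and $V(f)$ are the homogeneous components of $\Phi_f$. They are therefore independent of the representation and $\M$-linear in $f$.
\end{proof}

We call $V(f)$ the \emph{corner term} of $f$. The differential equation in the next proof is a familiar device in converses of Abel's theorem; see Wood \cite{Wo}.

\begin{lemma}\label{cornerless}
Let $f\in\mathcal S_I$ be nonzero, with $V(f)=0$. Then every sheet of $f$ has closed type, and $f$ has a sheet of positive type.
\end{lemma}

\begin{proof}
Fix a reduced representation and an endpoint $v$. Distinct points $v$ give distinct exponentials, so \eqref{corner} vanishes. Thus $\sum_\gamma m_\gamma X_\gamma=0$ identically.

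Take $v=o$ for simplicity. For a fixed point $x\in\gamma$ we have $X_\gamma(px_1-x_2,p)=x_1$. Differentiating in $p$ gives $\partial_pX_\gamma+X_\gamma\partial_\tau X_\gamma=0$, whence
\[
\frac1k\,\partial_p\sum_\gamma m_\gamma X_\gamma^k=-\frac1{k+1}\,\partial_\tau\sum_\gamma m_\gamma X_\gamma^{k+1}.
\]
All $X_\gamma$ vanish at $\tau=0$. By induction, $\sum_\gamma m_\gamma X_\gamma^k=0$ for every $k\ge1$. The functions $X_\gamma$ are distinct, and they are nonzero because no germ is a vertical line. By Vandermonde's determinant, every $m_\gamma$ is zero.

Each of the two branches of $\gamma$ carries at most one arc with endpoint $v$, and all coefficients $j_e$ are nonzero. So every arc of the representation is continued analytically, beyond each of its endpoints, by exactly one other arc. As there are finitely many arcs, they join into closed analytic curves. This proves the first assertion.

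For $p\in I$, maximize $px_1-x_2$ on one of these curves. A maximum point has slope $p$, so it lies on a sheet of $f$. There $\psi''\ge0$ and $\psi''\neq0$, so the type of this sheet is positive.
\end{proof}

\section{Second-order terms and quadruples of closed curves}\label{sec:quad}

Comparing two products of the series \eqref{Er} leads to three equations for four types. The first two involve the sum and the product of curvature radii, the data used for convex bodies by Bianchi, Segala, and Vol\v{c}i\v{c} \cite{BSV}. In our setting the products are only known to be proportional. The system then has unwanted local solutions, given for instance by four parabolas. We show that it has none on closed curves.

\begin{proposition}\label{quad}
Let $r_1,\dots,r_4$ be positive closed types, let $\kappa_i=1/r_i$, and let $c$ be a constant. If
\begin{equation}\label{three}
r_1+r_2=r_3+r_4,\qquad r_3r_4=c\,r_1r_2,\qquad L\kappa_1+L\kappa_2=L\kappa_3+L\kappa_4,
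\end{equation}
then $c=1$.
\end{proposition}

\begin{proof}
Suppose that $c\ne1$. Interchanging the two pairs if necessary, we may assume $c>1$. Let $J\supseteq I$ be the largest open interval of slopes over which all four sheets can be continued, as sheets, along their closed curves. On $J$ the $\kappa_i$ are positive and analytic, and \eqref{three} persists. The first two equations give
\begin{equation}\label{S}
S:=\kappa_1+\kappa_2=c(\kappa_3+\kappa_4).
\end{equation}

\emph{Step 1: $S^{1/3}$ is concave on $J$.} Put $\alpha=\frac12\log(\kappa_1/\kappa_2)$ and $\beta=\frac12\log(\kappa_3/\kappa_4)$. From \eqref{S} and $\kappa_1\kappa_2=c\kappa_3\kappa_4$ we get $\cosh\alpha=\sqrt c\,\cosh\beta$. Hence $|\alpha|>|\beta|$ and $\alpha'\tanh\alpha=\beta'\tanh\beta$, so that $|\alpha'|\le|\beta'|$.

For positive functions $a,b$, direct computation gives
\[
La+Lb=L(a+b)-\frac23\,\frac{ab}{a+b}\Bigl(\frac{a'}a-\frac{b'}b\Bigr)^2 .
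\]
The factor $ab/(a+b)$ equals $1/(r_1+r_2)$ for both pairs, and $L(S/c)=(LS)/c$. The third equation in \eqref{three} therefore reads
\[
\Bigl(1-\frac1c\Bigr)LS=\frac{8\,(\alpha'^2-\beta'^2)}{3\,(r_1+r_2)}\le0 .
\]
Since $LS=3S^{2/3}(S^{1/3})''$, the claim follows.

\emph{Step 2: $J\ne\R$.} A positive concave function on $\R$ is constant. If $J=\R$, then $r_1\ge1/S$ is bounded below by a positive constant. But $r_1$ is the derivative with respect to $p$ of the first coordinate of a point on a bounded curve. This is impossible.

\emph{Step 3: $J$ has no finite endpoint.} Let $p_*$ be such an endpoint, and put $s=|p-p_*|$. As $p\to p_*$, the first coordinate on the $i$th sheet is monotone and bounded, and the slope is bounded. This end of the sheet thus has finite length, and it converges to a point of the closed curve. Near that point the curve is the graph of an analytic function $\psi_i$, and $\psi_i'-p_*$ vanishes to some finite order $m_i\ge1$. Consequently $\kappa_i$ is a convergent series in powers of $s^{1/m_i}$ with leading term
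\[
k_is^{a_i},\qquad k_i>0,\qquad a_i=1-1/m_i\in[0,1).
\]
If $a_i=0$, the sheet continues beyond $p_*$. So some $a_i$ is positive. By \eqref{S}, the two pairs have the same least exponent $a:=\min(a_1,a_2)=\min(a_3,a_4)$.

Suppose $a>0$. Then $L\kappa_i\sim\frac13a_i(a_i-3)s^{-2}\kappa_i$ for every $i$. Hence
\[
L\kappa_1+L\kappa_2\sim\tfrac13a(a-3)s^{-2}(\kappa_1+\kappa_2),
\]
and the same holds for the second pair. By \eqref{three} and \eqref{S} this forces $c=1$, a contradiction.

Suppose $a=0$, say $a_2=a_4=0$. Then $r_2$ and $r_4$ are analytic at $p_*$. Eliminating $r_3$ from the first two equations in \eqref{three} yields
\[
r_1\,(cr_2-r_4)=r_4\,(r_2-r_4).
\]
The factor $cr_2-r_4$ is not identically zero, since otherwise $r_2=r_4$ and $c=1$. So $r_1$ is meromorphic at $p_*$, and $a_1$ is an integer. Thus $a_1=0$. Then $r_3=r_1+r_2-r_4$ is bounded, so $a_3=0$ too. This contradicts the fact that some $a_i$ is positive.

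Steps 2 and 3 contradict each other, and the proof is complete.
\end{proof}

\section{Determination of the factors of a convolution}\label{sec:factors}

Here is the plan for Theorem~\ref{conv}. The hypothesis says that a $2\times2$ matrix of step functions has determinant zero, and the conclusion says that its rows or its columns are dependent over $\M$. We perform Gaussian elimination over $\M$ so that the sheets of largest type remain in one entry only. If the conclusion fails, the largest types of the four entries solve \eqref{three} with $c>1$.

To apply Proposition~\ref{quad} we must know that these types are closed, although the step functions may have corners. Here we use that sheets contribute half-integer powers of $t$, while corners contribute integer powers. The mixed terms in the determinant must therefore cancel among themselves. This produces combinations of the entries with zero corner term, to which Lemma~\ref{cornerless} applies.

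\begin{proof}[Proof of Theorem~\ref{conv}]
Consider the matrix
\[
F=(f_{ij})=\begin{pmatrix}f_1&f_3\\ f_4&f_2\end{pmatrix}.
\]
Its convolution determinant is zero. Assume, for a contradiction, that both its rows and its columns are linearly independent over $\M$. These properties are inherited by $UFW$ whenever $U,W$ are matrices over $\M$ with nonzero determinants, as one sees by multiplying with adjugates. No entry of such a matrix vanishes. Indeed, if one entry were zero, then so would be the convolution of its two neighbors, and a whole row or column would vanish.

Choose an interval $I$ that is admissible for all entries and over which some entry has a sheet. Fix $p_0\in I$. Order $\mathcal H$ by writing $r\succ r'$ if $r>r'$ immediately to the right of $p_0$. This order is total and compatible with addition. A type $r$ is positive if and only if $r\succ0$.

\emph{Step 1: separating sheets from corners.} Apply Lemma~\ref{expansion} to each entry, and write
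\[
\Phi_F=\Sigma+V,\qquad \Sigma=\sum_rP_rE_r,
\]
where $P_r=P_r(F)$ and $V=V(F)$ are matrices. Since $\Phi_f\Phi_{\tilde f}=it\,\Phi_{f*\tilde f}$, we have $\det(\Sigma+V)=0$ in $\A$. Let
\[
B(X,Y):=X_{11}Y_{22}+X_{22}Y_{11}-X_{12}Y_{21}-X_{21}Y_{12}
\]
be the polarization of the determinant. Separating half-integer from integer powers of $t$ gives $B(\Sigma,V)=0$ and $\det\Sigma=-\det V$. The second identity shows that
\begin{equation}\label{even}
\Sigma_{11}\Sigma_{22}-\Sigma_{12}\Sigma_{21}\quad\text{has no component of nonzero degree.}
\end{equation}
The component of degree $r$ of the first identity gives $B(P_r,V)=0$. In other words, for every type $r$, the step function $k_r:=B(P_r,F)$ has zero corner term. Moreover $P_{r'}(k_r)=B(P_r,P_{r'})$. By Lemma~\ref{cornerless} and the symmetry of $B$,
\begin{equation}\label{closed}
B(P_r,P_{r'})\ne0\quad\Longrightarrow\quad r\text{ and }r'\text{ are closed.}
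\end{equation}
All of this remains valid when $F$ is replaced by $UFW$.

\emph{Step 2: elimination.} Let $r_{11}$ be the largest type with $P_{r_{11}}\ne0$. The component of degree $2r_{11}\ne0$ in \eqref{even} shows that $\det P_{r_{11}}=0$. Choose $U,W$ with nonzero determinants so that the second row of $U$ and the second column of $W$ annihilate $P_{r_{11}}$, and replace $F$ by $UFW$. Now $r_{11}$ is still the largest type, and it occurs only in $f_{11}$.

Hence $k_{r_{11}}=P_{r_{11}}(f_{11})f_{22}$, and so $V(f_{22})=0$. Since $f_{22}\ne0$, Lemma~\ref{cornerless} shows that $f_{22}$ has sheets and that its largest type $r_{22}$ is positive.

The top component of $\Sigma_{11}\Sigma_{22}$ thus has degree $r_{11}+r_{22}\succ0$. By \eqref{even}, it is also the top component of $\Sigma_{12}\Sigma_{21}$. Therefore $f_{12}$ and $f_{21}$ have sheets. Let $r_{12}$ and $r_{21}$ be their largest types, and put $\pi_{ij}:=P_{r_{ij}}(f_{ij})\ne0$. We have shown that
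\begin{equation}\label{top}
r_{11}+r_{22}=r_{12}+r_{21},\qquad
\pi_{11}\pi_{22}E_{r_{11}}E_{r_{22}}=\pi_{12}\pi_{21}E_{r_{12}}E_{r_{21}} .
\end{equation}
Both $r_{12}$ and $r_{21}$ are smaller than $r_{11}$, so both are larger than $r_{22}$. In particular, all four types are positive.

\emph{Step 3: the four types are closed.} We have $B(P_{r_{11}},P_{r_{22}})=\pi_{11}\pi_{22}\ne0$. The matrices $P_{r_{12}}$ and $P_{r_{21}}$ have zero $(2,2)$ entry, and therefore
\[
B(P_{r_{12}},P_{r_{21}})=-\pi_{12}\pi_{21}-P_{r_{12}}(f_{21})\,P_{r_{21}}(f_{12}).
\]
The last product is zero if $r_{12}\ne r_{21}$, and it equals $\pi_{12}\pi_{21}$ otherwise. In both cases the right-hand side is nonzero. By \eqref{closed}, all four types are closed.

\emph{Step 4: the contradiction.} Pick an exponential that occurs in the second identity of \eqref{top}, and compare its coefficients using \eqref{Er}. The terms in $t^{-1}$ give $r_{12}r_{21}=c\,r_{11}r_{22}$ with a constant $c$. The terms in $t^{-2}$ then give
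\[
L(1/r_{11})+L(1/r_{22})=L(1/r_{12})+L(1/r_{21}).
\]
By Proposition~\ref{quad}, $c=1$. But the first identity of \eqref{top} implies
\[
r_{12}r_{21}-r_{11}r_{22}=(r_{11}-r_{12})(r_{11}-r_{21})\ne0 .
\]

This contradiction shows that the rows or the columns of the original matrix are dependent. Its entries are nonzero, so both coefficients of the dependence are nonzero. A dependence of the columns is the assertion. A dependence of the rows is the assertion with $f_3$ and $f_4$ interchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The condition is sufficient because $|\widehat{\mu^*}|=|\widehat\mu|$ and $\widehat\mu\neq0$ almost everywhere.

Conversely, let $f_1*f_1^*=f_2*f_2^*$. By Theorem~\ref{conv}, after possibly replacing $f_2$ by $f_2^*$, we have $\lambda f_1=\nu f_2$ with nonzero $\lambda,\nu\in\M$. Let $I$ be admissible for $f_1$ and $f_2$, and let $r$ be the type of a sheet of $f_1$. Then $\lambda P_r(f_1)=\nu P_r(f_2)\ne0$. Cancelling, we find that we may take $\lambda=P_r(f_2)$ and $\nu=P_r(f_1)$. Since $|\widehat{f_1}|=|\widehat{f_2}|$, we also have $|\widehat\lambda|=|\widehat\nu|$. Thus
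\begin{equation}\label{explicit}
\lambda f_1=\nu f_2,\qquad \lambda\lambda^*=\nu\nu^*,\qquad \lambda=P_r(f_2),\quad\nu=P_r(f_1).
\end{equation}

If $\lambda+\nu=0$, then $f_2=-f_1$, and $\mu=i\delta_o$ works. Otherwise put $\mu:=\lambda(\lambda+\nu)^*\ne0$. By \eqref{explicit}, $\mu^*=\lambda^*(\lambda+\nu)=\nu(\lambda+\nu)^*$, and hence $\mu f_1=\mu^*f_2$. For characteristic functions the first case does not occur, and $\lambda,\nu$ have weights $\pm1$. So $\mu$ has integer weights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Let $\gamma\subseteq\bd C$ be a curved arc of multiplicity at most two, and let $D$ be a curvilinear polygon homometric to $C$. After possibly reflecting $D$, we have \eqref{explicit} for $f_1=\one_C$ and $f_2=\one_D$. We may choose $I$ and $r$ so that $\gamma$ contains a sheet of type $r$. Then $\nu$ has one or two atoms.

The weights of $\lambda$ and $\nu$ are $\pm1$. Comparing the masses at $o$ in $\lambda\lambda^*=\nu\nu^*$ shows that $\lambda$ and $\nu$ have the same number of atoms. If this number is two, then $\nu=\pm\delta_a(\delta_o+\eta\delta_w)$ with $\eta=\pm1$, and $\nu\nu^*=2\delta_o+\eta(\delta_w+\delta_{-w})$ determines $\eta$ and $\pm w$. In either case $\lambda=\pm\delta_v\nu$ for some $v$. Hence $\one_D=\pm\delta_v\one_C$, and $D=C+v$.

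If $\bd C$ is an analytic Jordan curve and shares an arc with $\bd C+v$, then the two curves coincide by analytic continuation. This forces $v=o$, so every arc has multiplicity one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cross}]
Apply Theorem~\ref{conv} to $f_i=\one_{C_i}$. For suitable $I$ and $r$, the measure $P_r(f_1)$ is a unit of $\M$. From $\lambda P_r(f_1)=\nu P_r(f_3)$ we see that $\nu$ divides $\lambda$. The same argument applied to $f_2$ shows that $\lambda$ divides $\nu$. So $\lambda=c\delta_v\nu$, which gives $f_3=c\delta_vf_1$ and $f_2=c\delta_vf_4$. Clearly $c=1$.
\end{proof}

\section{Smooth bodies in arbitrary dimension}\label{sec:higher}

Let $C$ be a smooth body whose free directions have positive measure, and let $D$ be a smooth body homometric to $C$. The entire functions
\[
F(z)=\int_Ce^{\langle z,x\rangle}dx,\qquad G(z)=\int_De^{\langle z,x\rangle}dx,\qquad z\in\C^d,
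\]
satisfy $F(z)F(-z)=G(z)G(-z)$. We compare their zeros, as was done for convex bodies in \cite{B16,LLSY}. Along a free direction, almost all zeros of $F$ turn out to be zeros of $G$. We then spread this information to all directions by an argument in the spirit of Sibony and Wong \cite{SW}. We use three classical results.
\begin{enumerate}
\item[(T)] If $\varphi\in L^1(\R)$ is nonzero and the convex hull of its support has finite length $w$, then $\int e^{\lambda s}\varphi(s)\,ds$ has $wT/\pi+o(T)$ zeros in $|\lambda|\le T$; see \cite{Ti}.
\item[(H)] Let $v_k$ be subharmonic functions on $\C^d$, locally uniformly bounded above, with $v_k(o)$ bounded. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic $v$, and along it $\limsup v_k\le v$ everywhere; see \cite[Theorem~4.1.9]{Ho}.
\item[(P)] For a locally uniformly bounded sequence of plurisubharmonic functions, the upper semicontinuous regularization of the upper limit is plurisubharmonic. It differs from the upper limit only on a pluripolar set. Pluripolar sets meet $\R^d$ in null sets; see \cite{Kl}.
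\end{enumerate}

By Sard's theorem, almost every direction $u$ is regular for both bodies. For such a $u$ put $h_j=\langle x_j,u\rangle$. The divergence theorem and stationary phase give
\begin{equation}\label{stat}
(it)^{(d+1)/2}F\bigl((it+\zeta)u\bigr)=p(it+\zeta)+o(1),\qquad p(\lambda):=\sum_{j=1}^Nc_je^{\lambda h_j},
\end{equation}
as $t\to+\infty$, locally uniformly in $\zeta\in\C$. All $c_j$ are nonzero. If $u$ is free, the $h_j$ are distinct. We number them so that $h_1$ is the largest, and then $c_1>0$. Let $q$ be the corresponding exponential sum for $D$, and put $p^*(\lambda):=\overline{p(-\bar\lambda)}$. Since $G(-\lambda u)=\overline{G(-\bar\lambda u)}$, the sum belonging to $-D$ is a constant multiple of $q^*$.

\begin{lemma}\label{prime}
After possibly replacing $D$ by $-D$, there is a non-null set $U$ of free directions for $C$, regular for $D$, such that $q(\lambda)=ce^{a\lambda}p(\lambda)$ for each $u\in U$, with $c\ne0$ and $a\in\R$ depending on $u$.
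\end{lemma}

\begin{proof}
Let $u$ be free for $C$ and regular for $D$. We have $|p(it)|^2-|q(it)|^2\to0$, so $pp^*=qq^*$. For a suitable integer $m$, all exponents of $p$ and $q$ lie in a finitely generated subgroup of $\R$ that has a basis including the numbers $(h_j-h_1)/m$, $j\geq2$. Its group ring is a ring of Laurent polynomials, hence a unique factorization domain. In this ring $p$ is a unit times $c_1+c_2y_2^m+\dots+c_Ny_N^m$. Since $N\ge3$, this polynomial is irreducible by Eisenstein's criterion.

So $p$ divides $q$ or $q^*$. The quotient $s$ satisfies $ss^*=1$ and is therefore a monomial. One of the two alternatives holds on a non-null set of directions.
\end{proof}

Let $B$ be an entire function on $\C^d$ whose divisor is the polar divisor of $G/F$. Then $F=AB$ and $G=AB_1$, where $A$ and $B_1$ are entire and the divisors of $B$ and $B_1$ have no common component. From $B(z)B(-z)=B_1(z)B_1(-z)$ we see that $B_1(z)$ and $B(-z)$ have the same divisor. So $B(z)$ divides both $F(z)$ and $G(-z)$. Note that $B(o)\ne0$ and that the divisor of $B$ is invariant under conjugation. Let $n(T,z)$ be the number of zeros of $\lambda\mapsto B(\lambda z)$ in $|\lambda|\le T$.

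\begin{lemma}\label{few}
For $u\in U$ one has $n(T,u)=o(T)$.
\end{lemma}

\begin{proof}
The function $\varphi(\lambda)=\lambda^{(d+1)/2}e^{-\lambda h_1}F(\lambda u)-c_1$ has polynomial growth in the right half-plane. If $M$ is large, then by \eqref{stat} and conjugation its upper limit in modulus, at infinity along the line $\re\lambda=M$, is at most $c_1/2$. By the Phragm\'en--Lindel\"of principle and Poisson's formula, the same bound holds at infinity in the half-plane $\re\lambda\ge M$. Applying this also to $-u$, we conclude that for large $M$ all but finitely many zeros of $F(\lambda u)$ satisfy $|\re\lambda|\le M$.

Let $Q=[-M,M]+i[0,1]$. By \eqref{stat} and Hurwitz's theorem, the number of zeros of $F(\lambda u)$ in $it+Q$ is bounded for $t\geq0$. It therefore suffices to show that the set of $t\ge0$ for which $B(\lambda u)$ vanishes somewhere in $it+Q$ has density zero.

For $\theta=(\theta_2,\dots,\theta_N)$ put $w_j=\exp\bigl(i\theta_j+\zeta(h_j-h_1)\bigr)$, and consider the equations
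\begin{equation}\label{both}
c_1+\sum_{j\ge2}c_jw_j=0,\qquad \bar c_1+\sum_{j\ge2}\bar c_jw_j^{-1}=0 .
\end{equation}
Let $Z$ be the compact set of those $\theta$ in the real torus $(\R/2\pi\mathbb Z)^{N-1}$ for which \eqref{both} has a solution $\zeta\in Q$. We claim that $Z$ is a null set. As $N\ge3$, the two Laurent polynomials in \eqref{both} are irreducible and not associated. The map $(\theta,\zeta)\mapsto w$ is a submersion. So the complex solutions $(\theta,\zeta)\in\C^N$ form an analytic set of dimension at most $N-2$. Its projection to the $\theta$-space is covered by countably many complex submanifolds of $\C^{N-1}$ of positive codimension. Each of these meets $\R^{N-1}$ in a null set, which proves the claim.

Suppose that $B\bigl((it_k+\zeta_k)u\bigr)=0$, where $t_k\to\infty$ and $\zeta_k\in Q$. Then $F(\lambda u)$ and $G(-\lambda u)$ vanish at $\lambda=it_k+\zeta_k$. By \eqref{stat} and Lemma~\ref{prime}, both $p$ and $p^*$ tend to zero along these points. Hence the distance from $\theta(t_k)$ to $Z$ tends to zero, where $\theta(t):=t\,(h_j-h_1)_{j\ge2}$. Since $u$ is free, the flow $\theta(t)$ is equidistributed in the torus by Weyl's theorem. The set $Z$ has neighborhoods of arbitrarily small measure, so the assertion follows.
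\end{proof}

\begin{lemma}\label{hull}
The set $\conv D$ is a translate of $\conv C$.
\end{lemma}

\begin{proof}
For positive integers $T$, Jensen's formula gives
\[
\sigma_T(z):=\frac1{2\pi T}\int_0^{2\pi}\log\Bigl|\frac{B(Te^{i\phi}z)}{B(o)}\Bigr|\,d\phi=\frac1T\int_0^T\frac{n(s,z)}s\,ds .
\]
These functions are plurisubharmonic and nonnegative. Since $B$ divides $F$, they are bounded by $R|z|$, where $R=\max_{x\in C}|x|$. The upper limit $\sigma=\limsup\sigma_T$ satisfies $\sigma(\lambda z)=|\lambda|\sigma(z)$ for $\lambda\in\C$, and so does its regularization $\tilde\sigma$. For every holomorphic $\chi$, the function $|e^{\chi(z)}|\tilde\sigma(z)=\tilde\sigma(e^{\chi(z)}z)$ is plurisubharmonic. Therefore either $\log\tilde\sigma$ is plurisubharmonic or $\tilde\sigma\equiv0$. By Lemma~\ref{few}, $\sigma$ vanishes on the cone over $U$, which is a non-null subset of $\R^d$. By (P), this is possible only if $\tilde\sigma\equiv0$. Thus $\sigma_T\to0$ everywhere.

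The mean of $T^{-1}\log|B(Tz)/B(o)|$ over a sphere centered at $o$ equals the mean of $\sigma_T$, and hence tends to zero. Consequently the Riesz measures of $T^{-1}\log|B(Tz)|$ tend to zero on compact sets. By reflection, the same is true for $B_1$.

By (H), the functions $T^{-1}\log|F(Tz)|$ and $T^{-1}\log|G(Tz)|$ converge along a subsequence to subharmonic functions $v$ and $v_1$. By the previous paragraph these have equal Riesz measures, so they differ by a harmonic function.

Let $h_C$ be the support function of $\conv C$. We have $v(z)\le h_C(\re z)$ because $|F(z)|\le V_d(C)e^{h_C(\re z)}$. For real $x$ we have $T^{-1}\log F(Tx)\to h_C(x)$, so (H) gives $v(x)\ge h_C(x)$. Thus $v=h_C$ on $\R^d$, and likewise $v_1=h_D$. The function $h_C-h_D$ is therefore smooth at $o$. Being positively homogeneous of degree one, it is linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
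Translate $D$ so that $\conv D=\conv C$. This does not change the divisor of $G$. Suppose that $f:=\one_C-\one_D$ is nonzero. Then we can choose $u\in U$ such that $(F-G)(\lambda u)$ is not identically zero.

The function $\langle\,\cdot\,,u\rangle$ attains its maximum on $C$ only at $x_1$, and this maximum is non-degenerate. So a neighborhood of $x_1$ in $\bd C$ consists of extreme points of $\conv C=\conv D$, and it therefore lies in $\bd D$. As $\bd D$ is a smooth hypersurface, $C$ and $D$ coincide near $x_1$. It follows that the width $w'$ of the support of $f$ in direction $u$ is smaller than the width $w$ of $C$.

By (T) and Lemma~\ref{few}, the function $A(\lambda u)$ has $wT/\pi+o(T)$ zeros in $|\lambda|\le T$. It divides $(F-G)(\lambda u)$, which by (T) has at most $w'T/\pi+o(T)$ zeros there. This is a contradiction, so $D=C$. The first assertion is proved.

For the second, let $C$ be any non-convex smooth body. Then $N\ge3$ for some regular direction $u_0$. This is clear if $\bd C$ is disconnected. Otherwise it follows from the theorem of Chern and Lashof \cite{CL}: a closed connected hypersurface on which almost every height function has exactly two critical points is convex.

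Choose cut-off functions $\chi_j$ with disjoint supports, equal to one near the points $x_j(u_0)$. Deform $C$ by the map $x\mapsto x+\sum_j\varepsilon_j\chi_j(x)u_0$. For small $\varepsilon\in\R^N$ and $u$ near $u_0$, the direction $u$ remains regular, and the heights become $h_j(u)+\varepsilon_j\langle u_0,u\rangle$. For each such $u$, the parameters $\varepsilon$ for which $u$ is not free lie in countably many hyperplanes. By Fubini's theorem, for almost every small $\varepsilon$, almost every $u$ near $u_0$ is free.
\end{proof}

\end{document}
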